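# Analytic cyclic homology in characteristic $p$: rigid cohomology and the Eilenberg–Zilber theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Analytic cyclic homology, defined by Cortiñas, Meyer and Mukherjee, is the nonarchimedean form of Connes's entire cyclic theory. It was designed to extend Berthelot's rigid cohomology to noncommutative algebras, but the comparison was open beyond smooth curves and cases that follow from formal properties. We prove it for every finitely generated commutative algebra, and extend it to tame orbifolds. We also prove the Eilenberg–Zilber theorem in this theory for arbitrary associative algebras.

## 1. Introduction

Let $V$ be a complete discrete valuation ring with uniformiser $\pi$, fraction field $F$ of characteristic $0$, and residue field $\mathbb F$ of characteristic $p>0$.

Entire cyclic theory imposes a growth condition on infinite cyclic chains. The basic difficulty is to show that a computation in periodic cyclic homology survives this condition. Over $\mathbb C$, Khalkhali [Kh] did this for Banach algebras of finite Hochschild dimension. Puschnigg [Pu] and Bauval [Ba] did it for the Eilenberg–Zilber theorem.

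The nonarchimedean theory was introduced in [CMM]. Meyer and Mukherjee [MM1] then defined a complex $\mathbb{HA}(A)$ over $F$, with homology $\mathrm{HA}_*(A)$, for every $\mathbb F$-algebra $A$. Their stated aim is a cyclic homology that specialises to rigid cohomology. The following was known.

* $\mathrm{HA}$ is homotopy invariant, matrix stable and excisive. It can be computed from any dagger algebra lifting that is fine mod $\pi$ [MM1].
* Rigid cohomology is the *periodic* cyclic homology of suitable liftings [CCMT].
* $\mathrm{HA}$ agrees with rigid cohomology for smooth affine curves. There is a tensor product formula when one factor is a Leavitt or Cohn path algebra, such as the Laurent polynomials [CMM, MM1].

The general comparison is left open in the introductions of [CMM] and [MM1]. In [MM2], the agreement of the analytic and periodic theories is called "a key open question". We prove the comparison with no hypothesis on dimension, singularities or liftability.

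**Theorem A.** *Let $A$ be a finitely generated commutative unital $\mathbb F$-algebra and $X=\operatorname{Spec}A$. There is a natural isomorphism*
$$\mathrm{HA}_*(A)\cong\bigoplus_{j}H^{*+2j}_{\rm rig}(X/F).$$
*More generally, if a finite group $\Gamma$ of order prime to $p$ acts on $A$, then*
$$\mathrm{HA}_*(A\rtimes\Gamma)\cong\Big(\bigoplus_{\gamma\in\Gamma}\bigoplus_jH^{*+2j}_{\rm rig}(X^\gamma/F)\Big)_\Gamma .$$

The orbifold case is also proposed as a problem in [MM1]. Together with the results recalled above, Theorem A gives
$$\mathrm{HA}_*(R^\dagger)\cong \mathrm{HP}_*(R^\dagger\otimes F)$$
for the weak completion of every smooth commutative $V$-algebra $R$. By [MM2], it also computes the local cyclic homology of every Banach $V$-algebra with reduction $A$.

**Theorem B (Eilenberg–Zilber).** *For arbitrary associative $\mathbb F$-algebras $A_1,A_2$, not necessarily unital or finitely generated, there is a natural isomorphism*
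$$\mathrm{HA}_*(A_1\otimes_{\mathbb F} A_2)\cong H_*\big(\mathbb{HA}(A_1)\,\hat\otimes\,\mathbb{HA}(A_2)\big).$$

Here $\mathbb{HA}$ is a projective system of inductive systems of Banach complexes, and $\hat\otimes$ is taken levelwise; see §2.2.

**Method.** In the $(b,B)$-complex, the degree $2n$ component of an entire chain has size about $|n!|$. Over $\mathbb C$ one can therefore control a perturbation series by counting its terms, as Bauval does. Over $F$ the number $|n!|$ is small, so one would have to prove divisibility by $n!$.

We avoid this problem. We express restriction from a Banach algebra to a slightly smaller domain as a Toeplitz index. In this expression the target algebra enters only through two idempotents of norm close to $1$. Such idempotents lift to the analytic tensor algebra, and lifting them inverts the comparison map. The index is built from Bauval's natural chain-level coproduct.

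The argument borrows from Kasparov's Dirac–dual Dirac method, Cuntz's quasi-homomorphisms, Tate's description of residues by traces, and the Cuntz–Quillen formalism [CQ].

## 2. Preliminaries

Banach spaces are over $F$, with real-valued ultrametric norms. Algebra norms are submultiplicative, and $\|1\|\le1$ in unital Banach algebras. Matrices carry the maximum norm. We write $E^+$ for the unitalisation. For $\rho>1$, $E\langle v/\rho\rangle$ is the completion of $E[v]$ for the norm $\max\|a_n\|\rho^n$.

Since $F$ is discretely valued, closed subspaces are complemented and finite-dimensional subspaces have orthogonal bases. The trace of finite rank operators is bounded for the operator norm. See [Sc, Se].

### 2.1. The coproduct

For a Banach algebra $E$, put $\Omega^0E=E$ and $\Omega^nE=E^+\hat\otimes E^{\hat\otimes n}$ for $n\geq1$. The complex $C(E)=(\prod_n\Omega^nE,\ b+B)$ computes $\mathrm{HP}_*(E)$. For unital $E$, its projection onto the normalised complex $\bar C(E)$ is a homotopy equivalence. For any $E$ we have $\bar C(E^+)=F\oplus C(E)$. Tensor products of these complexes are products over all bidegrees.

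Bauval [Ba, Théorème 4.3 and Lemme 4.5], making explicit a theorem of Hood and Jones, constructs a natural chain homotopy equivalence
$$\overline{AW}_\infty:\bar C(E_1\hat\otimes E_2)\to\bar C(E_1)\hat\otimes\bar C(E_2)$$
for unital algebras. Its $j$-th component raises degrees by $2j$, and its zeroth component is the Alexander–Whitney map. Each component of this map, of its homotopy inverse and of the homotopies is a finite sum of operations that permute and multiply tensor factors and insert units. Hence all of them are continuous for Banach algebras.

Apply this to the unitalisations and project. For all Banach algebras we get a natural chain map
$$\Delta:C(E_1\hat\otimes E_2)\to C(E_1)\hat\otimes C(E_2).$$
If $\mathrm{pr}:C(F)\to F$ is the projection onto degree $0$, then
$$(\mathrm{pr}\otimes1)\Delta=\mathrm{id}\quad\text{on }C(F\otimes E)=C(E).\tag{1}$$
Indeed, the Alexander–Whitney component gives the identity. The other components send $a_0\,\mathrm da_1\cdots \mathrm da_n$ to forms of degree at least $n+2$ in which each $a_i$ occurs once. These contain $\mathrm d1$ and vanish.

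For $\rho>1$, the functional $\int:f\,\mathrm dg\mapsto\int_0^1fg'\,dv$ is bounded on $\Omega^1F\langle v/\rho\rangle$. Its coboundary is $g\mapsto g(1)-g(0)$. By (1), the operator $\Theta=(\int\otimes1)\Delta$ satisfies
$$(b+B)\Theta+\Theta(b+B)=\mathrm{ev}_{1*}-\mathrm{ev}_{0*}:\ C(E\langle v/\rho\rangle)\to C(E).\tag{2}$$

### 2.2. Tubes

A *pair* $(R,I)$ is a torsion-free $V$-algebra $R$ with an ideal $I\supseteq\pi R$. Its tube algebras are
$$\mathcal U_l(R,I)=R+\sum_{j\ge1}\pi^{-j}I^{lj}\subseteq R\otimes F\qquad(l\ge1).$$
For a finite set $G\subseteq\mathcal U_l$, take the $V$-algebra generated by $\pi G$, complete it $\pi$-adically, and tensor with $F$. Call this Banach algebra $R_G$. A homomorphism from the $F$-algebra generated by $G$ to a Banach algebra extends to $R_G$ if it sends $G$ to elements of norm at most $|\pi|^{-1}$. Put
$$\mathbb{HP}(R,I)=\operatorname*{holim}_l\ \varinjlim_{G\subseteq\mathcal U_l}C(R_G),\qquad \mathcal H_l(R,I)=\varinjlim_{G\subseteq\mathcal U_l}\mathrm{HP}_*(R_G).$$
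Both are functorial in the pair. By the Milnor sequence, a map inducing a pro-isomorphism of the towers $\mathcal H_l$ induces a quasi-isomorphism on $\mathbb{HP}$.

Let $V\langle S\rangle$ be the free nonunital algebra on a set $S$, with generators $\hat a$ for $a\in S$. For an $\mathbb F$-algebra $A$, take $R=V\langle A\rangle$ and $I=\ker(R\to A)$. Up to scalars, the algebras generated by the sets $\pi G$ are cofinal in the linear growth bornology of $\mathcal U_l$. So the definition in [MM1, §3] reads
$$\mathbb{HA}(A)=\big(X(R_G)\big)_{l,G},\qquad \mathrm{HA}_*(A)=H_*\Big(\operatorname*{holim}_l\varinjlim_GX(R_G)\Big),$$
where $X(-)$ is the Cuntz–Quillen $X$-complex. The right side of Theorem B is defined in the same way from the complexes $X(R_{1,G_1})\hat\otimes X(R_{2,G_2})$.

Let $R$ be free. For cofinally many $G$, there is a finite set $S$ of free generators with $S\subseteq G\subseteq F\langle S\rangle$. By the Leibniz rule and the ultrametric inequality, every derivation from $F\langle S\rangle$ to a Banach $R_G$-bimodule is bounded. Thus $\Omega^1R_G$ is the free Banach bimodule on $\mathrm dS$. It follows that $C(R_G)\to X(R_G)$ is a homotopy equivalence [CQ]. In particular, $\mathbb{HP}(V\langle A\rangle,I)$ computes $\mathrm{HA}_*(A)$.

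Throughout, put $\delta_l=|\pi|^{1/(2l)}$.

**Lemma 2.1.** *Let $S\subseteq\mathcal U_l(R,I)$ and $\Sigma\subseteq I$ be finite, and let $\rho>1$. There are a finite set $G$ with $S\cup\Sigma\subseteq G\subseteq\mathcal U_l$ and an equivalent algebra norm on $R_G$ for which $\|S\|\le\rho$ and $\|\Sigma\|\le\delta_l$.*

*Proof.* Choose $N$ with $|\pi|^{-2/N}\le\min(\rho,\delta_l^{-1})$. Consider words $w$ with $i$ letters from $S$ and $j$ letters from $\Sigma$, and give them weight $\mathrm{wt}(w)=\rho^i\delta_l^j$. Let $G$ consist of the elements $\pi^{-\lfloor j/l\rfloor}w\in\mathcal U_l$ with $1\le i+j\le N$. These short words satisfy $\|w\|\le|\pi|^{j/l-2}$ in $R_G$. Cutting an arbitrary word into at most $(i+j)/N+1$ short ones gives $\|w\|\le|\pi|^{-2}\mathrm{wt}(w)$.

Hence $\|x\|'=\sup_w\|wx\|/\mathrm{wt}(w)$, with the empty word included, is an equivalent norm on $R_G^+$. The operator norm of left multiplication for $\|\cdot\|'$ has the required properties. ∎

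**Lemma 2.2.** *If $R$ is free, two maps of pairs $\alpha_0,\alpha_1:(R,I)\to(R',I')$ that agree modulo $I'$ induce the same map on each $\mathcal H_l$.*

*Proof.* Define $\alpha:R\to R'[v]$ by $(1-v)\alpha_0+v\alpha_1$ on the generators. Then $\alpha(I)\subseteq I'[v]$, so $\alpha(G)\subseteq\mathcal U_l(R',I')[v]$ for $G\subseteq\mathcal U_l(R,I)$. Apply Lemma 2.1 to the coefficients of $\alpha(G)$, with bound $|\pi|^{-1/2}$. For $\rho$ near $1$ we obtain a homomorphism $R_G\to R'_{G'}\langle v/\rho\rangle$. Now use (2). ∎

Let $(\Lambda,J)$ be any pair. Let $q:R=V\langle\Lambda\rangle\to\Lambda$ be the canonical map, and put $I=q^{-1}J$. By Lemma 2.2, the map $R\to V\langle\Lambda/J\rangle$ induces isomorphisms on all $\mathcal H_l$, with inverse given by a section of sets. Thus $\mathbb{HP}(R,I)$ computes $\mathrm{HA}_*(\Lambda/J)$, naturally in the pair. Call $(\Lambda,J)$ **good** if
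$$q_*:\mathbb{HP}(R,I)\to\mathbb{HP}(\Lambda,J)$$
is a quasi-isomorphism.

If $J'^N\subseteq J\subseteq J'$, the towers of tube algebras for $J$ and $J'$ are mutually cofinal, on both sides. So $(\Lambda,J)$ is good if and only if $(\Lambda,J')$ is.

## 3. An index map

A *traced algebra* $(\mathcal B,\mathcal K,\mathrm{tr},e)$ consists of a unital Banach algebra $\mathcal B$, a closed ideal $\mathcal K$, a bounded functional $\mathrm{tr}$ on $\mathcal B$ vanishing on $[\mathcal B,\mathcal K]$, and an idempotent $e\in\mathcal K$ with $\mathrm{tr}\,e=1$. Given $d\geq1$ traced algebras and a radius $\rho>1$, put
$$\mathcal C_i=\mathcal B_i\langle t_i/\rho\rangle\big/\,t_i\mathcal K_i\langle t_i/\rho\rangle,\qquad \mathcal C=\mathcal C_1\hat\otimes\cdots\hat\otimes\mathcal C_d,\qquad\mathbf e=e_1\otimes\cdots\otimes e_d .$$
Setting $t_i=0$ maps $\mathcal C_i$ to $\mathcal B_i$, and setting $t_i=1$ maps it to $\mathcal B_i/\mathcal K_i$. An identity holds *on the faces* if, for each $i$, it holds after setting $t_i=1$. For example, $\mathbf e=0$ on the faces.

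A *quasi-homomorphism* from $D$ to $E$ is a couple $\phi=(\phi_+,\phi_-)$ of bounded homomorphisms $D\to \mathrm M_n(\mathcal C\hat\otimes E)$ that agree on the faces. A *homotopy* is a quasi-homomorphism to $E\langle v/\rho\rangle$.

**Lemma 3.1.** *Quasi-homomorphisms induce maps $\operatorname{Ind}\phi:\mathrm{HP}_*(D)\to\mathrm{HP}_*(E)$ that are natural in $D$ and $E$ and homotopy invariant. For bounded homomorphisms $f:D\to E$ and $\psi:D\to\mathrm M_n(\mathcal C\hat\otimes E)$,*
$$\operatorname{Ind}\big(\psi\oplus(\mathbf e\otimes f),\ \psi\oplus0\big)=f_*.\tag{3}$$

*Proof.* View $\mathrm{tr}_i$ as a cochain on $C(\mathcal B_i)$ supported in degree $0$. Its coboundary $a_0\,\mathrm da_1\mapsto\mathrm{tr}_i[a_0,a_1]$ descends to a cocycle $\omega_i$ on $C(\mathcal B_i/\mathcal K_i)$.

Let $\tau_i$ be the sum of two cochains on $C(\mathcal C_i)$: the pullback of $\mathrm{tr}_i$ along $t_i=0$, and the pullback of $\omega_i\Theta$ along $\mathcal C_i\to(\mathcal B_i/\mathcal K_i)\langle t_i/\rho\rangle$. By (2), the coboundary of $\tau_i$ is the pullback of $\omega_i$ along $t_i=1$. The pullback of $\tau_i$ along $F\to\mathcal C_i$, $1\mapsto e_i$, is $\mathrm{pr}$.

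Let $\mathrm{Tr}$ be the usual matrix trace chain map, and let $\Delta^{(d)}$ be an iterate of $\Delta$. Put
$$\Phi=(\tau_1\otimes\cdots\otimes\tau_d\otimes1)\,\Delta^{(d)}\,\mathrm{Tr}:\ C(\mathrm M_n(\mathcal C\hat\otimes E))\to C(E).$$
The commutator of $\Phi$ with $b+B$ is a sum of $d$ terms. Since $\Delta$ is natural at the chain level, the $i$-th term factors through the face $t_i=1$. Hence $\Phi(\phi_{+*}-\phi_{-*})$ is a chain map, and we let $\operatorname{Ind}\phi$ be the map it induces.

Naturality is clear. Homotopy invariance follows from naturality in $E$ and (2). Finally, $\mathrm{Tr}$ is additive on block sums, so (3) follows by applying (1) $d$ times. ∎

## 4. The lifting theorem

The *curvature* of a linear map $\ell$ between algebras is the bilinear map $\ell(aa')-\ell(a)\ell(a')$. For $0<\theta<1$, let $T_\theta D$ be the completion of $\bigoplus_n\Omega^{2n}D$ for the norm $\max_n\theta^n\|\omega_{2n}\|$. It is a Banach algebra under the Fedosov product $\omega\omega'-\mathrm d\omega\,\mathrm d\omega'$.

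The projection $q:T_\theta D\to D$ is a homomorphism. The inclusion $\iota:D\to T_\theta D$ is a linear section with curvature $\mathrm da\,\mathrm da'$, of norm at most $\theta$. A bounded linear map $\ell:D\to E$ whose curvature $\omega_\ell$ has norm at most $\theta$ extends uniquely to a bounded homomorphism $T_\theta D\to E$, by the formula of [CQ]:
$$a_0\,\mathrm da_1\cdots\mathrm da_{2n}\mapsto\ell(a_0)\,\omega_\ell(a_1,a_2)\cdots\omega_\ell(a_{2n-1},a_{2n}).$$
In particular, a contractive homomorphism $f:D\to D'$ induces $Tf:T_\theta D\to T_\delta D'$ for $\delta\le\theta$.

**Definition 4.1.** Let $f:D\to D'$ be a contractive homomorphism of unital Banach algebras. Choose $\mathcal C$ as in §3 and put $\mathcal A=\mathcal C\hat\otimes D'$. A *Cauchy resolution* of $f$ consists of the following data. All module maps are given by matrices over $\mathcal A$.

1. A bounded homomorphism $\mu:D\to\mathrm M_n(\mathcal C)$.
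2. A finite complex $(M,\partial)$ of right $\mathcal A$-modules $M_j=\mathbf 1_j\mathcal A^n$, $j\ge0$, where the $\mathbf 1_j$ are orthogonal idempotents. The $\mathbf 1_j$ and $\partial$ commute with $\mu(D)$.
3. A map $h$ of degree $1$ that commutes with $\mu(D)$ and satisfies $\partial h+h\partial=1$ on the faces.
4. Maps $\eta:M_0\to\mathbf e\mathcal A$ and $\xi:\mathbf e\mathcal A\to M_0$, and a map $k$ of degree $1$, such that
$$\eta\partial=0,\qquad\eta\xi=1,\qquad\partial k+k\partial=1-\xi\eta,\qquad\eta\mu(a)=f(a)\eta .$$

It has *size at most* $\kappa$ if $\rho$ and the norms of $\mu,\mathbf 1_j,\partial,h,k,\xi,\eta$ are at most $\kappa$.

It is essential that the entries of $\mu(a)$ lie in $\mathcal C$ and do not involve $D'$.

**Theorem 4.2.** *There is an absolute constant $c$ with the following property. Suppose $f$ has a Cauchy resolution of size at most $\kappa$, and $0<\kappa^c\delta\le\theta<1$. Then there is a map $\sigma:\mathrm{HP}_*(D)\to\mathrm{HP}_*(T_\delta D')$ with*
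$$q_*\sigma=f_*,\qquad\sigma q_*=(Tf)_*:\mathrm{HP}_*(T_\theta D)\to\mathrm{HP}_*(T_\delta D').$$

*Proof.* Write $O(\kappa)$ for a bound of the form $\kappa^{c'}$ with $c'$ absolute. Finitely many exponents will occur, and we take $c$ larger than all of them. By the ultrametric inequality, sums cost nothing. Write $1$ for the identity of $M$, and restrict $\mu$ to $M$.

Put $\Pi=\xi\eta$. This idempotent vanishes on the faces, and $\partial k\partial=\partial$. After replacing $h$ by $h\partial h$ and $k$ by $k\partial k$, we may assume that $h^2=0$ on the faces and that
$$k^2=0,\qquad k\partial k=k,\qquad k\Pi=\Pi k=0.$$

*Step 1: a quasi-homomorphism.* Let $\varepsilon$ be the projection onto the even part of $M$. For an odd endomorphism $U$, put
$$W=(1+U\varepsilon)(1-\varepsilon U)(1+U\varepsilon),\qquad\varepsilon_U=W(1-\varepsilon)W^{-1}.$$
Both $U\varepsilon$ and $\varepsilon U$ have square zero. So $\varepsilon_U$ is an idempotent given by a fixed integral polynomial in $U$ and $\varepsilon$.

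Suppose $U^2=1-\Pi'$, where $\Pi'\le\varepsilon$ is an idempotent with $U\Pi'=\Pi'U=0$. Multiplying out gives
$$W=\Pi'+U\varepsilon-\varepsilon U,\qquad\varepsilon_U=\varepsilon-\Pi'.\tag{4}$$
In particular, if $U^2=1$ on the faces, then $\varepsilon_U=\varepsilon$ on the faces. If $U$ also commutes with a degree-preserving representation $\nu$ of $D$ on $M$, then
$$\phi(\nu,U)=(\nu\varepsilon,\ \nu\varepsilon_U)$$
is a quasi-homomorphism from $D$ to $D'$. Put $\phi=\phi(\mu,\partial+h)$.

*Step 2: three homotopies of norm $O(\kappa)$ join $\phi$ to a quasi-homomorphism of the form (3).* The idempotent $Q=\partial k$ projects onto $\operatorname{im}\partial$, which is $\mu$-invariant. Put $Q'=1-Q$ and $g=vQ+Q'$. Over $F[v,v^{-1}]$ we have $g\partial g^{-1}=v\partial$. Since $Q'\mu Q=0$, both
$$\mu_v=g\mu g^{-1}=Q\mu Q+vQ\mu Q'+Q'\mu Q'$$
and
$$h_v=v\,ghg^{-1}=Q'hQ+v(QhQ+Q'hQ')+v^2QhQ'$$
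are polynomial in $v$. The representation $\mu_v$ commutes with $\partial$ and $h_v$, and $(\partial+h_v)^2=1$ on the faces. The first homotopy is $\phi(\mu_v,\partial+h_v)$. It joins $\phi$ to $\phi(\mu_0,\partial+h_0)$.

The representation $\mu_0$ commutes with $Q$ and $\partial$. It therefore commutes with $\Pi=Q'\mathbf 1_0$ and with $k\partial=Q'-\Pi$. It also commutes with $k$, because
$$\mu_0k=\mu_0k\partial k=k\mu_0\partial k=kQ\mu_0=k\mu_0 .$$
On the faces, $h_0=k\partial h\partial k=k$. So linear interpolation from $h_0$ to $k$ gives a second homotopy, ending at $\phi(\mu_0,\partial+k)$.

Put $\psi=\mu_0(\varepsilon-\Pi)$. We have $\mu_0(a)\Pi=\Pi\mu(a)\Pi=\xi f(a)\eta$. By (4),
$$\phi(\mu_0,\partial+k)=(\psi+\xi f\eta,\ \psi).$$
On $M\oplus\mathbf e\mathcal A$, set
$$\xi_v=\binom{(1-v^2)\xi}{v},\qquad\eta_v=\big((1-v^2)\eta,\ \ 2v-v^3\big).$$
Then $\eta_v\xi_v=1$, $\eta_v\psi=0$ and $\psi\xi_v=0$. The third homotopy is $(\psi+\xi_vf\eta_v,\psi)$. It ends at $(\psi\oplus(\mathbf e\otimes f),\psi\oplus0)$. Hence $\operatorname{Ind}\phi=f_*$.

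*Step 3: the first lift.* Apply $\iota:D'\to T_\delta D'$ to the tensor factor $D'$. If $\chi$ is one of the homomorphisms or homotopies above, then $\iota\chi$ has curvature of norm at most $\delta\|\chi\|^2\le\theta$. It therefore defines a homomorphism $\chi^\#$ on $T_\theta D$. This construction commutes with faces, evaluation of $v$ and block sums, and $(\mathbf e\otimes f)^\#=\mathbf e\otimes Tf$. Step 2 and Lemma 3.1 give
$$\operatorname{Ind}\phi^\#=(Tf)_*.\tag{5}$$

*Step 4: a lift defined on $D$.* Put $x_+=\iota(\varepsilon)$ and $x_-=\iota(\varepsilon_{\partial+h})$. Then $\|x_\pm-x_\pm^2\|\le O(\kappa)\delta<1$. The usual formula for lifting idempotents,
$$\tilde x_\pm=x_\pm+(2x_\pm-1)\sum_{j\ge1}\binom{2j-1}{j}(x_\pm-x_\pm^2)^j,$$
has integer coefficients and so converges. It gives idempotents with $q\tilde x_\pm=qx_\pm$ and $\|\tilde x_\pm-x_\pm\|\le O(\kappa)\delta$. They agree on the faces.

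Since $\mu(a)$ has entries in $\mathcal C$, multiplication by $\mu(a)$ commutes with $\iota$. Thus $x_\pm$, and hence $\tilde x_\pm$, commute with $\mu(D)$. So $\tilde\phi_\pm(a)=\mu(a)\tilde x_\pm$ defines a quasi-homomorphism from $D$ to $T_\delta D'$ that lifts $\phi$. Put $\sigma=\operatorname{Ind}\tilde\phi$. Then $q_*\sigma=\operatorname{Ind}\phi=f_*$.

Finally, the linear maps
$$a\mapsto\mu(a)\big(x_\pm+v(\tilde x_\pm-x_\pm)\big)$$
differ from $\iota\phi_\pm$ by maps of norm at most $O(\kappa)\delta$. Their curvatures thus have norm at most $O(\kappa)\delta\le\theta$. They define a homotopy from $\phi^\#$ to $\tilde\phi q$. By (5), $\sigma q_*=(Tf)_*$. ∎

## 5. A criterion for goodness

**Proposition 5.1.** *Let $(\Lambda,J)$ be a pair, with $q:(R,I)\to(\Lambda,J)$ as in §2.2. Suppose that for each $l$ there are $0<\delta<\theta<1$ and $0<\lambda<1$ with the following property.*

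*For all finite $S\subseteq\Lambda$ and $\Sigma\subseteq J$ and every $\beta>1$, there are a subalgebra $\Lambda_0\supseteq S\cup\Sigma$ and homomorphisms $\Lambda_0\to D\xrightarrow{f}D'$, with $\Lambda_0\otimes F$ dense in $D'$, such that:*

* *(a) $\|S\|\le\beta$ and $\|\Sigma\|\le\lambda\beta$ in $D$.*
* *(b) $f$ has a Cauchy resolution of size at most $\kappa$, where $\kappa^c\delta\le\theta$.*
* *(c) Some linear section $s:\Lambda_0\to R$ of $q$ extends to a bounded map $D'\to R_{G'}$, with $G'\subseteq\mathcal U_l(R,I)$ finite. Its curvature has norm at most $\delta$ for an equivalent algebra norm on $R_{G'}$.*

*Then $(\Lambda,J)$ is good.*

*Proof.* Fix $l$. Increasing $\lambda$ only weakens (a), so assume $\lambda\ge\theta$. Choose $m\ge l$ with $\lambda^m\le|\pi|$.

Let $G\subseteq\mathcal U_m(R,I)$ be finite. Write each of its elements as a finite sum of terms $x\in R$ and $\pi^{-j}y_1\cdots y_{mj}$ with $y_i\in I$. Let $S\subseteq\Lambda$ index the generators occurring in these $x$ and $y_i$. Let $\Sigma$ consist of the $q(y_i)$, and let $n\geq1$ bound the lengths of all words involved.

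Consider the homomorphism $V\langle S\rangle\to T_\theta D$ given by $\hat a\mapsto\iota(a)$. It sends a word $w$ of length at most $n$ to $\iota(qw)$ plus an element of norm at most $\theta\beta^n$. So the images of $x$ and $y_i$ have norms at most $\beta^n$ and $\lambda\beta^n$. If $\beta$ is chosen close enough to $1$, the image of $G$ has norm at most $|\pi|^{-1}$.

Together with (c), this gives a commutative diagram of Banach algebras
$$\begin{array}{ccccccc}R_G&\to&T_\theta D&\to&T_\delta D'&\to&R_{G'}\\ \downarrow&&\downarrow&&\downarrow&&\downarrow\\ \Lambda_{qG}&\to&D&\to&D'&\xrightarrow{qs}&\Lambda_{qG'} .\end{array}$$
Here $qs$ is multiplicative because it is the identity on $\Lambda_0$.

The bottom row induces the canonical map $\mathrm{HP}_*(\Lambda_{qG})\to\mathcal H_l(\Lambda,J)$. The top row is induced by the endomorphism of $R$ that sends $\hat a$ to $s(a)$ for $a\in S$ and fixes the other generators. By Lemma 2.2, it induces the canonical map $\mathrm{HP}_*(R_G)\to\mathcal H_l(R,I)$. Theorem 4.2 supplies a diagonal for the middle square on $\mathrm{HP}_*$, making both triangles commute.

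The map $q:\mathcal U_m(R,I)\to\mathcal U_m(\Lambda,J)$ is surjective, so the sets $qG$ are cofinal. It follows that every class in $\mathcal H_m(R,I)$ killed by $q_*$ vanishes in $\mathcal H_l(R,I)$. It also follows that the image of $\mathcal H_m(\Lambda,J)$ in $\mathcal H_l(\Lambda,J)$ lies in the image of $q_*$. Hence $q_*$ is a pro-isomorphism. ∎

In both applications below we fix $l$ and any numbers $\delta_l<\delta<\theta<1$. The algebras $D$ and $D'$ depend on radii
$$\delta_l\le\lambda'<\lambda<1<\rho'<\rho .\tag{6}$$
We first fix $\lambda',\lambda$ near $1$, depending on $l$. We then choose $\rho',\rho$ near $1$, depending also on $S,\Sigma,\beta$.

## 6. Algebras finite over their centre

**Proposition 6.1.** *Let $\Lambda$ be a unital $V$-algebra that is finite free over a central polynomial subring $Z=V[z_1,\dots,z_d]$. Suppose $\Lambda$ has a finite resolution $L\to\Lambda$ by finitely generated projective bimodules. Then $(\Lambda,\ \pi\Lambda+z_1\Lambda)$ is good.*

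*Proof.* Fix a $Z$-basis $(b_j)$ of $\Lambda$. Put $r=(\lambda,\rho,\dots,\rho)$ and $r'=(\lambda',\rho',\dots,\rho')$. Let
$$D=F\langle z/r\rangle\otimes_Z\Lambda,\qquad D'=F\langle z/r'\rangle\otimes_Z\Lambda .$$
Norm an element by its matrix of left multiplication in the basis $(b_j)$. The natural map $f:D\to D'$ is then contractive. Below, $o(1)$ refers to all four radii in (6) tending to $1$.

*Toeplitz algebras.* Let $\mathcal B_i$ be the Banach algebra generated by $\zeta_i,u_i$ with $u_i\zeta_i=1$, having the orthogonal basis $\zeta_i^au_i^b$ with norms $r_i^{a-b}$. Put $e_i=1-\zeta_iu_i$. Let $\mathcal K_i$ be the closed span of the matrix units $\zeta_i^ae_iu_i^b$. It is an ideal, and $\mathcal B_i/\mathcal K_i$ is commutative.

Define $\mathrm{tr}(\zeta_i^au_i^b)$ to be $-a$ if $a=b$, and $0$ otherwise. This functional is bounded and restricts to the matrix trace on $\mathcal K_i$. It kills $[\zeta_i,\mathcal K_i]$ and $[u_i,\mathcal K_i]$, hence $[\mathcal B_i,\mathcal K_i]$. We thus have $d$ traced algebras. Form $\mathcal A=\mathcal C\hat\otimes D'$, using the radius $\rho$ for the $t_i$.

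Start with the tensor product of $\Lambda$ and the $d$ unital $V$-algebras with generators $\zeta_i,u_i$ and relation $u_i\zeta_i=1$. Let $\mathcal A_0$ be the ring obtained by universally inverting the elements $1-u_iz_i$. It does not depend on the radii.

In $\mathcal A$ we have $\|u_iz_i\|\le r_i'/r_i<1$, so $1-u_iz_i$ has an inverse of norm at most $1$. This gives a homomorphism $\mathcal A_0\to\mathcal A$, and
$$\text{each fixed element of }\mathcal A_0\text{ has norm at most }1+o(1)\text{ in }\mathcal A.\tag{7}$$
Put $y_i=\zeta_i-z_i$ and $g_i=(1-u_iz_i)^{-1}u_i$. Then
$$g_iy_i=1,\qquad1-y_ig_i=e_i(1-u_iz_i)^{-1},$$
and elements with different indices commute. So the Koszul complex of left multiplication by $y_1,\dots,y_d$ on $\mathcal A_0$ can be contracted one index at a time. It is homotopy equivalent to $\mathbf e\mathcal A_0$ in degree $0$, through left multiplication by $\mathbf e\prod_i(1-u_iz_i)^{-1}$. This element commutes with $\Lambda$.

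*The Cauchy resolution.* View $\Lambda$-bimodules as right modules over $\Lambda[\zeta]=\Lambda[\zeta_1,\dots,\zeta_d]$, with $\zeta_i$ acting as left multiplication by $z_i$. The bimodule $\Lambda\otimes\Lambda$ becomes free on the $b_j\otimes1$. The left action of $\Lambda$ on it is given by matrices over $V[\zeta]$.

Write $\bigoplus L_j$ as a direct summand of a finite free bimodule. The left action on that free bimodule extends to a contraction $\mu:D\to\mathrm M_n(\mathcal C)$. Together with $M=L\otimes_{\Lambda[\zeta]}\mathcal A$, this gives items 1 and 2 of Definition 4.1.

Both $L$ and the Koszul complex of the $y_i$ over $\Lambda[\zeta]$ are projective resolutions of the right $\Lambda[\zeta]$-module $\Lambda$. They are therefore homotopy equivalent. Hence $L\otimes_{\Lambda[\zeta]}\mathcal A_0$ is homotopy equivalent to $\mathbf e\mathcal A_0$, which gives matrices $\xi,\eta,k$ over $\mathcal A_0$. On $H_0=\Lambda\otimes_{\Lambda[\zeta]}\mathcal A_0$ we have $a\otimes x=1\otimes ax$. So $\eta\mu(a)=f(a)\eta$ for $a\in\Lambda$, and by continuity for $a\in D$. This gives item 4.

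The bimodule endomorphism $y_i$ of $L$ induces zero on $\Lambda$. So $y_i=\partial H_i+H_i\partial$ for some bimodule map $H_i$. The element $t_ig_i$ is central in $\mathcal A$, because $t_i\mathcal K_i=0$, the quotient $\mathcal B_i/\mathcal K_i$ is commutative, and $z_i$ is central. Thus
$$h=\sum_{i=1}^d\Big(\prod_{j<i}(1-t_j)\Big)t_ig_iH_i$$
commutes with $\mu(D)$. It satisfies $\partial h+h\partial=1-\prod_i(1-t_i)$, which gives item 3. By (7), the resolution has size $1+o(1)$.

*The section.* Put $s(z^\alpha b_j)=\hat z_1^{\alpha_1}\cdots\hat z_d^{\alpha_d}\,\hat b_j$. The finitely many relations
$$[\hat z_i,\hat z_j],\qquad[\hat z_i,\hat b_j],\qquad\hat b_i\hat b_j-s(b_ib_j)$$
lie in $I$, as does $\hat z_1$. By Lemma 2.1, there is a norm on some $R_{G'}$ for which these elements have norm at most $\delta_l$, and all $\hat z_i,\hat b_j$ have norm at most $\rho'$. In particular $\|\hat z_i\|\le r_i'$, so $s$ extends boundedly to $D'$.

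To turn $s(z^\alpha b_i)s(z^{\alpha'}b_j)$ into $s(z^{\alpha+\alpha'}b_ib_j)$, reorder the letters, replace $\hat b_i\hat b_j$ by $s(b_ib_j)$, and reorder again. Each error term contains one relation. Its remaining letters differ from those of $z^{\alpha+\alpha'}$ by a bounded number of insertions and deletions. Its norm is therefore at most $\delta_l(1+o(1))\,r'^{\,\alpha+\alpha'}$, uniformly in $\alpha$ and $\alpha'$.

The coordinates of $a=a\cdot1\in D'$ in the basis $(b_j)$ have norm at most $(1+o(1))\|a\|$. By the ultrametric inequality, the curvature of $s$ has norm at most $\delta_l(1+o(1))$.

*Choice of radii.* We have shown that (b) and (c) hold whenever all the radii (6) lie in a sufficiently small neighbourhood of $1$. Fix $\lambda'<\lambda$ in that neighbourhood, and let $\rho$ tend to $1$. Each element of $\Lambda$ then has limiting norm at most $1$ in $D$. Each element of $\pi\Lambda+z_1\Lambda$ has limiting norm at most $\lambda$. This gives (a), and Proposition 5.1 applies with $\Lambda_0=\Lambda$. ∎

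## 7. Proof of Theorem A

Let $P$ be the polynomial ring over $V$ on a finite $\Gamma$-set, and put $\Lambda=P\rtimes\Gamma$. Let $J\subseteq P$ be an invariant ideal containing $\pi$, and put $X_J=\operatorname{Spec}P/J$. Call $J$ good if $(\Lambda,J\Lambda)$ is good.

**Step 1: the periodic side.** There is a natural quasi-isomorphism of $\mathbb Z/2$-graded complexes
$$\mathbb{HP}(\Lambda,J\Lambda)\simeq\Big(\bigoplus_\gamma R\Gamma_{\rm rig}(X_J^\gamma/F)\Big)_\Gamma .\tag{8}$$
For trivial $\Gamma$ this is essentially the result of [CCMT]. We give the argument in the form needed here.

Take a finite invariant set $G\subseteq\mathcal U_l(P,J)$ containing $1$ and the variables. Then $P_G$ is the affinoid algebra of the Weierstrass domain
$$Y=\{|\pi g|\le1\text{ for all }g\in G\}.$$
The sets $G\Gamma$ are cofinal for $\mathcal U_l(\Lambda,J\Lambda)$, up to taking $V$-linear spans, and $\Lambda_{G\Gamma}=P_G\rtimes\Gamma$. The equivariant Hochschild–Kostant–Rosenberg map is
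$$a_0\gamma_0\,\mathrm d(a_1\gamma_1)\cdots\mathrm d(a_n\gamma_n)\mapsto\frac1{n!}\,a_0\,\mathrm d(\gamma_0a_1)\wedge\cdots\wedge\mathrm d(\gamma_0\cdots\gamma_{n-1}a_n)\Big|_{Y^{\gamma_0\cdots\gamma_n}} .$$
It takes values in the coinvariants of $\bigoplus_\gamma\Omega^*_{\rm dR}(Y^\gamma)$, and carries $(b,B)$ to $(0,\mathrm d)$.

This map is an isomorphism on Hochschild homology. Indeed, the usual decomposition for a finite group (see [BDN]) reduces the claim to the groups $\mathrm{HH}_*(P_G,P_G\gamma)$. The algebras $P_G$ and $P_G\hat\otimes P_G$ are flat over the corresponding polynomial rings. So the Koszul complex of the elements $x\otimes1-1\otimes x$, with $x$ running over the variables, resolves $P_G$. This resolution splits as a complex of Banach spaces. Writing $P_F=P\otimes F$, we obtain from the algebraic theorem for a linear action
$$\mathrm{HH}_*(P_G,P_G\gamma)=P_G\otimes_{P_F}\mathrm{HH}_*(P_F,P_F\gamma)=\Omega_{\rm dR}^*(Y^\gamma).$$
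The map is therefore also a quasi-isomorphism on periodic complexes.

The colimit over $G$ gives the overconvergent de Rham complex of the closed tube of radius $|\pi|^{1/l}$ around $X_J^\gamma$, inside the affine space $(\operatorname{Spec}P)^\gamma$. The homotopy limit over $l$ gives the de Rham cohomology of the open dagger tube. By Große-Klönne's comparison theorem, this is rigid cohomology [GK; CCMT]. This proves (8).

**Step 2: Mayer–Vietoris.** *If $J_1$, $J_2$ and $J_1\cap J_2$ are good, then so is $J_1+J_2$.*

The comparison map is natural at the chain level. It thus suffices to show that both theories send the square formed by these four ideals to a homotopy cartesian square.

For $\mathrm{HA}$ we use the excision theorem of [MM1]: an extension of $\mathbb F$-algebras gives a fibre sequence of analytic cyclic complexes. The surjections
$$\Lambda/(J_1\cap J_2)\Lambda\to\Lambda/J_1\Lambda,\qquad \Lambda/J_2\Lambda\to\Lambda/(J_1+J_2)\Lambda$$
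have the same kernel, so the square is homotopy cartesian.

For the periodic side we use (8). The tube of a union of two closed subschemes is admissibly covered by their tubes, and these intersect in the tube of the intersection [LS, Chapter 2]. Mayer–Vietoris for de Rham cohomology, on each fixed locus, proves the claim.

**Step 3: monic equations.** Suppose $P=P_1[y]$, where $\Gamma$ fixes the variable $y$. Let $f_1,\dots,f_n\in P^\Gamma$ be monic of positive degree in $y$. We show by induction on $n\geq1$ that $(\pi,f_1,\dots,f_n)$ is good.

For $n=1$, let $z_1=f_1$, and let $z_2,\dots,z_d$ be the elementary symmetric polynomials in the variables of $P_1$. The ring $P$ is finite free over $P_1[f_1]$, and $P_1$ is finite free over its ring of symmetric polynomials. So $\Lambda$ is finite free over the central polynomial ring $V[z_1,\dots,z_d]$.

Inducing the Koszul bimodule resolution of $P$ gives a finite free resolution of $\Lambda\otimes_P\Lambda$. Since $|\Gamma|$ is a unit in $V$, the bimodule $\Lambda$ is a direct summand of $\Lambda\otimes_P\Lambda$. As $\Lambda\otimes\Lambda^{\rm op}$ is Noetherian, $\Lambda$ has a finite resolution by finitely generated projective bimodules. Proposition 6.1 applies.

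For $n>1$, put $J_1=(\pi,f_1,\dots,f_{n-1})$ and $J_2=(\pi,f_n)$. Their intersection contains $(\pi,f_1f_n,\dots,f_{n-1}f_n)$ and has the same radical. The products $f_if_n$ are again invariant and monic. By induction and the last remark of §2, the ideals $J_1$, $J_2$ and $J_1\cap J_2$ are good. Step 2 completes the induction.

**Step 4: conclusion.** Choose an equivariant surjection $P_1\to A$, where the variables of $P_1$ form a finite free $\Gamma$-set. Its kernel contains invariants $g_1,\dots,g_n$ that generate it up to radical. For example, take the non-leading coefficients of $\prod_\gamma(T-\gamma g)$, with $g$ running over generators of the kernel.

Extend the surjection to $P=P_1[y]$ by $y\mapsto0$. Its kernel $J$ contains
$$(\pi,\ y,\ y-g_1,\ \dots,\ y-g_n)$$
and has the same radical. By Step 3, $J$ is good. Since $\Lambda/J\Lambda=A\rtimes\Gamma$, equation (8) gives the stated isomorphism.

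Every equivariant unital homomorphism lifts to these presentations, and all comparison maps commute with the lift. So the isomorphism is natural and independent of the presentation. ∎

## 8. Proof of Theorem B

Put $R_i=V\langle A_i\rangle$ and $I_i=\ker(R_i\to A_i)$. Let $\Lambda=R_1^+\otimes_VR_2^+$, and let $J$ be the ideal generated by $\pi$, $I_1$ and $I_2$. Then $\Lambda/J=A_1^+\otimes A_2^+$. We show that $(\Lambda,J)$ is good by checking the hypotheses of Proposition 5.1.

Fix $\lambda'<\lambda$ in (6) with
$$\delta_l\lambda'^{-2}<\delta,\qquad\lambda^{-2c}\delta\le\theta .$$
Let $S$ and $\Sigma$ be given. Choose finite sets $S_i$ of free generators of $R_i$, and finite sets $\Sigma_i\subseteq I_i\cap V\langle S_i\rangle$. Take them so large that $\Lambda_0=V\langle S_1\rangle^+\otimes V\langle S_2\rangle^+$ contains $S$, and that its ideal $(\pi,\Sigma_1,\Sigma_2)$ contains $\Sigma$.

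Let $D_i$ be the completion of $F\langle S_i\rangle^+$ for the largest algebra seminorm with $\|1\|\le1$, $\|S_i\|\le\rho$ and $\|\Sigma_i\|\le\lambda$. Define $D_i'$ in the same way using $\rho'$ and $\lambda'$. Put $D=D_1\hat\otimes D_2$ and $D'=D_1'\hat\otimes D_2'$. Condition (a) holds for $\rho$ near $1$.

**A Cauchy resolution for one factor.** Consider $f_i:D_i\to D_i'$. The space $D_i$ is a quotient of the Banach space with an orthogonal basis of weighted words in $S_i\sqcup\Sigma_i$. This quotient map has a bounded linear section. The alphabet is finite and every weight decreases strictly on passing to $D_i'$. Truncating by word length therefore shows that $f_i$ is a norm limit of finite rank maps.

Let $\mathcal B=\operatorname{End}(D_i)$, and let $\mathcal K$ be the closure of the finite rank operators. Extend the trace on $\mathcal K$ boundedly to $\mathcal B$. Let $e$ be the augmentation $D_i\to F\cdot1$, which is contractive because the elements of $\Sigma_i$ have no constant term. This defines a traced algebra.

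The algebra $\mathcal B\hat\otimes D_i'$ embeds isometrically in the algebra of right $D_i'$-linear operators on $D_i\hat\otimes D_i'$. To see this, write a finite tensor using orthogonal vectors of $D_i'$. For any bounded map $\nabla:D_i\to D_i\hat\otimes D_i$, the operator
$$a\otimes a'\mapsto\big((1\otimes f_i)\nabla a\big)\,a'$$
lies in $\mathcal B\hat\otimes D_i'$, because $f_i$ is a limit of finite rank maps.

For $x\in S_i$, let $\nabla_x:D_i\to D_i\hat\otimes D_i$ be the derivation, for the outer bimodule structure, that sends $x$ to $1\otimes1$ and the other generators to $0$. If $N\geq1$ bounds the degrees in $\Sigma_i$, the Leibniz rule gives $\|\nabla_x\|\le\rho^N/\lambda$.

Take $M_0=\mathcal A$ and $M_1=\mathcal A^{S_i}$, and let $\mu$ be left multiplication on $D_i$. Put $\xi=e$, and define the remaining matrix entries in $\mathcal B\hat\otimes D_i'$ by
$$\partial_x(a\otimes a')=ax\otimes a'-a\otimes xa',$$
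$$k_x(a\otimes a')=\big((1\otimes f_i)\nabla_xa\big)a',\qquad\eta(a\otimes a')=1\otimes f_i(a)a'.$$
The Leibniz rule gives $k\partial=1$ on $M_1$. Telescoping along a word gives $\partial k=1-\eta$ on $M_0$. We also have $e\eta=\eta$, $\eta e=e$, $\eta\partial=0$ and $\eta\mu(a)=f_i(a)\eta$. The entries $\partial_x$ commute with $\mu$, while
$$[k_x,\mu(a)]=k_x\,\mu(a)\,\eta .$$
Since $t\eta=te\eta=0$ in $\mathcal A$, the map $h=tk$ commutes with $\mu$ and satisfies $\partial h+h\partial=t$. This is a Cauchy resolution of $f_i$.

**Condition (b).** Tensor the two resolutions, with the usual signs. Use
$$h=h_1\otimes1+(1-t_1)\otimes h_2,\qquad k=k_1\otimes1+\xi_1\eta_1\otimes k_2 .$$
This is a Cauchy resolution of $D\to D'$. For $\rho$ near $1$ its size is at most $\lambda^{-2}$, which gives (b).

**Condition (c).** Let $R=V\langle\Lambda\rangle$. Let $j_i:R_i^+\to R^+$ be the unital homomorphism sending each free generator $x$, viewed in $\Lambda$, to $\hat x$. Put
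$$s(a_1\otimes a_2)=j_1(a_1)\,j_2(a_2)\,\hat1 .$$
The following finitely many elements lie in $I$:

* the elements of $j_i(\Sigma_i)$, and $\hat1^2-\hat1$;
* the commutators of elements of $j_1(S_1\cup\Sigma_1)$ with elements of $j_2(S_2\cup\Sigma_2)$;
* the commutators of $\hat1$ with elements of $j_i(S_i\cup\Sigma_i)$.

By Lemma 2.1, we may give them norm at most $\delta_l$ in some $R_{G'}$, while $j_i(S_i)$ and $\hat1$ have norm at most $\rho'$. Then $j_i$ extends to a contraction $D_i'\to R_{G'}^+$. The Leibniz rule gives
$$\|[j_1a_1,j_2a_2]\|\le\delta_l\lambda'^{-2}\|a_1\|\,\|a_2\|,\qquad\|[j_ia,\hat1]\|\le\delta_l\lambda'^{-1}\|a\| .$$
So $s$ extends to $D'$, with curvature of norm at most $\delta_l(\rho'/\lambda')^2$. This is less than $\delta$ for $\rho'$ near $1$. Hence $(\Lambda,J)$ is good.

**Conclusion.** Since $J^{2l}\subseteq\pi\Lambda+I_1^l\otimes R_2^++R_1^+\otimes I_2^l$, we have
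$$\mathcal U_{2l}(\Lambda,J)\subseteq\mathcal U_l(R_1,I_1)^+\otimes\mathcal U_l(R_2,I_2)^+\subseteq\mathcal U_l(\Lambda,J).$$
Let $G$ be a finite subset of the middle algebra. Lemma 2.1, with bound $|\pi|^{-1/2}$ in each factor, gives a map $\Lambda_G\to R_{1,G_1}^+\hat\otimes R_{2,G_2}^+$. Conversely, this tensor product maps to $\Lambda_{G_1\cup G_2\cup\{1\}}$. These maps are the identity on dense subalgebras, so the two pro-ind systems are isomorphic.

Apply Bauval's equivalence $\overline{AW}_\infty$, and then the equivalences $\bar C(R_{i,G_i}^+)\simeq F\oplus X(R_{i,G_i})$. We obtain
$$\mathrm{HA}_*(A_1^+\otimes A_2^+)\cong H_*\Big(\big(F\oplus\mathbb{HA}(A_1)\big)\hat\otimes\big(F\oplus\mathbb{HA}(A_2)\big)\Big).$$
The two augmentations $R_i^+\to V\subseteq R_i^+$ are commuting idempotent endomorphisms of $(\Lambda,J)$, and the isomorphism commutes with them. By excision for split extensions, their common kernel on the left is $\mathrm{HA}_*(A_1\otimes A_2)$. On the right it is $H_*(\mathbb{HA}(A_1)\hat\otimes\mathbb{HA}(A_2))$. All comparison maps are natural in $A_1$ and $A_2$. ∎
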